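# How light can a composite Higgs boson be? Mass bounds from the full ladder Bethe-Salpeter equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing estimates disagree on whether the scalar of walking technicolor can be much lighter than the dynamical fermion mass $m$. We answer this question for the improved ladder Bethe-Salpeter equation (BSE), with all Dirac structures and angular harmonics and with the solution of the nonlinear gap equation. For a class of running couplings up to 1.2 times the critical one, we bound the mass of a light scalar on both sides by a one-dimensional variational formula. Without four-fermion interactions there is no scalar below $0.6\,m$, however close the theory is to the conformal window. For the hard self-energy $\Sigma\sim(\ln p^2)^{-\gamma}$ there is none below $m\sqrt{(2\gamma-1)/4\gamma}$, which excludes the masses previously inferred from the BSE normalization condition. A parametrically light scalar does exist as $\gamma\to1/2$, and there the variational formula becomes exact even at strong coupling.

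## I. Introduction

The oldest prediction for a composite scalar is that of Nambu and Jona-Lasinio [1]. Their fermions have a momentum-independent mass $m$, and the partner of the Goldstone boson sits at $M_H=2m$. This relation was later carried over to QCD and technicolor (TC) [2]. In walking theories [3] the self-energy varies over many decades of momentum, and there is no reason for it to survive.

Doff, Natale and Rodrigues da Silva [4] considered the hard self-energy

$$\Sigma(p^2)\simeq m\,[1+\beta\ln(p^2/m^2)]^{-\gamma},\qquad \beta=bg^2(m),\qquad \gamma=\frac{3c}{16\pi^2b}. \tag{1}$$

Here $b$ is the one-loop coefficient of the beta function, $c$ is the fermion Casimir, and $\gamma>1/2$ is Lane's condition [5]. From the BSE normalization condition they obtained

$$M_H^2\simeq m^2\,\frac{\beta(2\gamma-1)}{1+\beta(2\gamma-1)/2}, \tag{2}$$

and the method was later applied to the 125 GeV boson [6]. For the same self-energy, Hashimoto [7] had combined a zero-momentum Ward identity with the Pagels-Stokar formula and found

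$$M_H^2\simeq4m^2\,\frac{2\gamma-1}{4\gamma-1}, \tag{3}$$

in agreement with the weak-coupling renormalization group [8]. The two formulas differ even in their order in $g^2$. More recent BSE calculations use an ansatz for $\Sigma$ and a truncated angular expansion [9].

There is a similar disagreement about a light dilaton at the edge of the conformal window. Holdom and Terning argued against it [10]. Numerical ladder solutions at couplings somewhat above the critical one give $M_H\approx1.5\,m$ [11]. Appelquist and Bai argued that $M_H/m\to0$ at the edge [12]. Hashimoto and Yamawaki disputed this through the scale anomaly, but left open a very light state with a large decay constant [13]. The question is still debated [14]. To our knowledge, no bound on the pole mass has been proved in either setting, even in the ladder approximation.

In this work we prove such bounds. Section II reduces the full BSE to one dimension with an explicit remainder, which leads to Eq. (26). Section III excludes a light dilaton, Eq. (30). Section IV replaces Eq. (2) by Eqs. (35) and (37). The tools are standard: the $1/r^2$ form of the ladder kernel [15], Hardy's inequality, Feshbach's elimination of channels [16] and Riccati comparison.

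## II. BSE and the variational mass formula

We work in Euclidean space and Landau gauge, with Hermitian Dirac matrices and $S^{-1}(k)=i\not{k}+\Sigma(k^2)$. Momenta are cut off at $\Lambda$, and no constant below depends on $\Lambda$. Let $\lambda=3cg^2/16\pi^2$, whose critical value is $1/4$. The improved ladder kernel [17] is

$$(K\chi)(p)=\int\frac{d^4k}{\pi^2}\left[\frac{\lambda(\max(p^2,k^2))}{3(p-k)^2}\,T_{ij}(p-k)\,\gamma_i\chi(k)\gamma_j+\frac{g_4}{4\Lambda^2}\,{\rm tr}\,\chi(k)\right], \tag{4}$$

where $T_{ij}$ is the transverse projector. The last term, with $g_4\ge0$, is the scalar channel of a chirally invariant four-fermion interaction [18]. The gap equation is

$$\Sigma(x)=\int_0^{\Lambda^2}dy\left[\frac{\lambda(\max(x,y))}{\max(x,y)}+\frac{g_4}{\Lambda^2}\right]\frac{y\,\Sigma(y)}{y+\Sigma^2(y)}. \tag{5}$$

We take a positive continuous solution, define $m=\Sigma(0)$, and use units with $m=1$. We write $x=k^2$, $s=\Sigma(x)$ and $D=x+s^2$.

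A bound state of mass $M$ is a nonzero square-integrable solution of

$$\Gamma=KG\Gamma,\qquad G\Gamma=-S_+\Gamma S_-,\qquad S_\pm=S(k\pm\tfrac i2Me_4). \tag{6}$$

A $0^{++}$ amplitude has scalar, vector and tensor parts. By charge conjugation the first is even in $k$ and the other two are odd. We call a $0^{++}$ solution *light* if $0\le M\le m/\sqrt2$. The arguments of $\Sigma$ in Eq. (6) then lie in the convex region

$$\Omega=\{z:\ |z|\le{\rm Re}\,z+\tfrac14,\ \ {\rm Re}\,z\le\Lambda^2\}.$$

Our assumption on the coupling is that $\lambda$ is positive and non-increasing, and that

$$a\equiv\lambda-x\lambda'\ \text{ is holomorphic near }\Omega,\qquad |a|\le0.3\ \text{ on }\Omega. \tag{7}$$

In particular $0<\lambda\le a\le0.3$ on the positive axis.

For a function $f(x)$ normalized by $\int x|f|^2D^{-2}dx=1$, let $\overline F=\int F\,x|f|^2D^{-2}dx$. The quantity that controls the scalar mass is

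$$\mu^2=\min_fX^2[f],\qquad X^2[f]=4\,\overline{s^2}+2\int_0^{\Lambda^2}\frac{x^2s^2}{a}\left|\left(\frac fs\right)'\right|^2dx. \tag{8}$$

It involves only spacelike momenta.

**The self-energy at real momenta.** Define

$$u=\int_0^x\frac{y\,\Sigma\,dy}{y+\Sigma^2},\quad w=\frac u{xs},\quad v=\frac xD,\quad q=\frac w{v^2},\quad h=\int_0^1\frac{\tau\,d\tau}{1+\tau x},\quad H=\int_0^xh\,dy.$$

Jensen's inequality gives $h\le1/(2+x)$, so $H\le\ln(1+x/2)\le(1+x)/4$. Differentiating Eq. (5),

$$xs'=-aws,\qquad xw'=v-w+aw^2,\qquad xv'=v(1-v)(1+2aw). \tag{9}$$

Since $s$ decreases from 1, comparing the integrand of $u$ with $y/(1+y)$ gives

$$s^2w\le xh\le w,\qquad\text{hence}\qquad 1-s^2\le2H\max a. \tag{10}$$

Thus $1-s^2\le\min\{0.3x,\ 0.15(1+x)\}$. Together with $x\le D$ this implies

$$D\ge1+0.7x,\quad D\ge0.85(1+x),\quad 1-s^2\le\tfrac3{17}D,\quad x\le\tfrac{17}{15}\left(D-\tfrac23\right). \tag{11}$$

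Next, $(1+x)s-D=(1-s)(s-x)$ can be positive only for $x<1$. There $1-s\le x/6$, so it is at most $1/24$. Hence $s/D\le1.05/(1+x)$, and

$$sw\le1.05\,xh,\qquad 1-s\le0.08(1+x). \tag{12}$$

From Eq. (9),

$$v\,xq'=1-\frac{9q}8+\frac q8(4v-3)^2+aq^2v^3(4v-3). \tag{13}$$

At $q=6/7$ the right side is positive. This is evident for $v\ge3/4$, and for $v<3/4$ it is at least $1/28-2a^2q^3v^6>0$. Since $q\to\infty$ at the origin, $q$ never falls to $6/7$.

For $x\ge1$ we also have $h\le\frac54x/(1+x)^2$. This follows from $h\le h(1)=1-\ln2$ up to $x=5/4$, and from $h\le1/(2+x)$ beyond. With Eq. (12) we conclude that

$$q\ge\frac67\quad(x>0),\qquad q\le\frac4{3s}\quad(x\ge1). \tag{14}$$

**The self-energy at complex momenta.** We show that $\Sigma$ continues holomorphically to $\Omega$, with

$$|\Sigma'(z)|\le\frac{0.35}{2+\xi},\qquad \xi={\rm Re}\,z. \tag{15}$$

The continuation obeys

$$\Sigma'(z)=-a(z)\int_0^1\frac{\tau\,\Sigma(\tau z)\,d\tau}{\tau z+\Sigma^2(\tau z)}.$$

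Near the origin this equation has a unique solution, holomorphic by contraction, with $|\Sigma'(0)|\le0.15$. Elsewhere it is a regular differential system for $(\Sigma,u)$ as long as $z+\Sigma^2\ne0$.

Suppose that Eq. (15) holds on $\kappa\Omega$ for some $\kappa\le1$. In $\Omega$ we have $|{\rm Im}\,z|\le(2+\xi)/\sqrt{15}$. Integration along vertical and radial segments gives

$$|\Sigma(z)-\Sigma(\xi)|\le0.091,\qquad |\Sigma(z)-1|\le0.19\left(\xi+\tfrac14\right).$$

Consider the identity

$$(1+\xi)|\Sigma|-{\rm Re}(z+\Sigma^2)=(1-|\Sigma|)(|\Sigma|-\xi)+2({\rm Im}\,\Sigma)^2.$$

For $\xi\le1$ the right side is at most $0.19(\xi+\frac14)(1-\xi)+0.017<0.092$, while ${\rm Re}(z+\Sigma^2)\ge1+\xi-|\Sigma^2-1|\ge0.82$. For $\xi\ge1$ it is at most $0.091(\xi-1)+0.017$, while ${\rm Re}(z+\Sigma^2)\ge\xi-0.01$.

In both cases $|\Sigma/(z+\Sigma^2)|\le1.12/(1+\xi)$. Since $h(\xi)\le1.03/(2+\xi)$ for $\xi\ge-1/8$, we recover Eq. (15) with the smaller constant $0.347$. By continuity in $\kappa$, it holds on all of $\Omega$.

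Now let $\nu=M^2/4\le1/8$, $z=x-\nu+iMk_4$ and $\delta=\Sigma(z)-s$. Angular averages are denoted by $\langle\cdot\rangle$. Equation (15) gives

$$|\delta|\le0.35M\frac{\sqrt{k_4^2+1/32}}{x+15/8}\le0.092,\qquad\langle|\delta|^2\rangle^{1/2}\le\frac M{15}. \tag{16}$$

We shall replace $\Sigma(z)$ in $S_+$ by any $\sigma$ on the segment from $s$ to $s+\delta$, and use $\sigma^*$ in $S_-$. Put $d=z+\sigma^2$. Since $(i\not{k}+s)/\sqrt D$ is unitary and $M/2+|\delta|\le0.45$, Eq. (11) gives

$$|d|\ge D-\tfrac13,\qquad x\|S_\pm\|^2\le\frac{D-0.85}{0.85(\sqrt D-0.45)^2}\le1.55. \tag{17}$$

**The kernel.** We use the norm $|\chi|^2=\frac14{\rm tr}\,\chi^\dagger\chi$ and the measure $d^4k/\pi^2$, for which $K$ is self-adjoint. Let $\Pi$ project on the amplitudes $f(k^2)\mathbb 1$. It commutes with $K$, and we set $K_0=K\Pi$ and $K_1=K-K_0$. The four-fermion term enters only $K_0$.

For constant $\lambda$ and no cutoff, gauge exchange acts in coordinate space as

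$$\chi\ \longmapsto\ \frac{2\lambda}{3r^2}\left(\gamma_i\chi\gamma_i+\frac{2\not{r}\chi\not{r}}{r^2}\right).$$

The bracket preserves the Dirac type. Its eigenvalues are $6$ on scalars, $0$ and $-4$ on vectors parallel and transverse to $r$, and $\pm2$ on tensors.

Hardy's inequality in four dimensions states that $(n+1)^2\int|\chi|^2/r^2\le\int|\nabla\chi|^2$ if $\chi$ contains only harmonics of degree at least $n$. On the range of $1-\Pi$ we have $n\ge2$ for scalars and $n\ge1$ for vectors and tensors. For each type, therefore,

$$|(\chi,K_1\chi)|\le c_j\int\frac{d^4k}{\pi^2}\,\lambda k^2|\chi|^2,\qquad c_S=\tfrac49,\quad c_V=\tfrac23,\quad c_T=\tfrac13. \tag{18}$$

This extends to the running coupling $\lambda(k^2)$ with a cutoff, because $\lambda(\max(p^2,k^2))$ is a positive superposition of products $\theta(\tau-p^2)\theta(\tau-k^2)$. Hence $K_1=BUB$, where $\|U\|\le1$ and $B$ multiplies each type by $\sqrt{c_j\lambda x}$. The zero eigenvalue above also shows that $K_1$ annihilates every amplitude $F_1(k^2)+\not{k}F_2(k^2)$.

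**Reduction to one dimension.** Equation (17) gives $\|BGB\|\le0.31$. Thus $1-K_1G$ has the inverse $1+RG$, where

$$R=B(1-UBGB)^{-1}UB=(1-K_1G)^{-1}K_1=K_1(1-GK_1)^{-1}.$$

With $f=\Pi\Gamma$, Eq. (6) is exactly equivalent to

$$f=K_0Ef,\qquad E=\Pi(G+GRG)\Pi. \tag{19}$$

The reflection $J:k\to-k$ commutes with $K_1$ and $B$, fixes $f$, and satisfies $G^\dagger=JGJ$. So $E$ is self-adjoint. It is also continuous in $M$.

The operator $K_0$ is positive and compact. Its inverse is the Sturm-Liouville operator with quadratic form

$$\int\frac{x^2}a|f'|^2dx+\frac{\Lambda^2|f(\Lambda^2)|^2}{\lambda(\Lambda^2)+g_4}=\int\left[\frac{x^2s^2}a\left|\left(\frac fs\right)'\right|^2+\frac{x|f|^2}D\right]dx.$$

The equality follows by partial integration from the gap equation $s=K_0(s/D)$. Equation (6) therefore has a solution exactly when $K_0^{-1}-E$ has a zero eigenvalue.

Direct multiplication gives

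$$\mathcal P(\sigma)\equiv-S_+S_-=\frac{N+i\not{V}+iM\gamma_4\not{\mathbf k}}{|d|^2},$$

where $N=x+\nu-|\sigma|^2$ and $V=2k\,{\rm Re}\,\sigma+Me_4\,{\rm Im}\,\sigma$. These satisfy $N^2+V^2=|d|^2+M^2\mathbf k^2$. Let $\mathcal P_0=N/|d|^2$. For normalized $f$,

$$2\big(f,(K_0^{-1}-E)f\big)=X^2[f]-M^2-\mathcal R,\qquad\mathcal R=2\overline\Delta+2(f,GRGf), \tag{20}$$

with $\Delta=D^2\langle\mathcal P_0(s+\delta)\rangle-(x-s^2+2\nu)$. We estimate $\mathcal R$ in three steps.

*First,* let $\Delta_0$ be the value of $\Delta$ at $\delta=0$. Put $A=D-\nu$ and $2A_1=A+\sqrt{A^2+M^2x}$. Then $\langle|d|^{-2}\rangle=1/(AA_1)$ and $(D-A_1)(A_1+\nu)=\nu s^2$, so $A\le A_1\le D$. We find

$$\Delta_0=\frac{D(D-A_1)}{A_1}+2(\nu-s^2)\vartheta,\qquad\frac\nu A\le\vartheta\equiv\frac{D^2}{AA_1}-1\le\frac{5\nu}{2D}.$$

The first term lies between $0$ and $\nu s^2/A\le s^2\vartheta$. Using $2\nu-s^2\le(1-s^2)/4$ and Eq. (11),

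$$-\frac{5M^2s^2}{4D}\le\Delta_0\le\frac{5M^2(1-s^2)}{32D}\le0.028M^2. \tag{21}$$

*Second,* differentiation with $|z|\le x+\nu$ gives

$$|\nabla_\sigma\mathcal P_0|\le\frac{2|\sigma|}{|d|^3}\Big(x+\nu+\big|2x+2\nu-|\sigma|^2\big|\Big)\le\frac{15|\sigma|}{2D^2}.$$

To check the last step, suppose first that $|\sigma|^2\ge2x+2\nu$. The bracket is then at most $|d|$, and $|d|\ge2D/3$. Otherwise it equals $3(x+\nu)-|\sigma|^2\le3.71D-3.44$, and $D^2(3.71D-3.44)\le\frac{15}4(D-\frac13)^3$ for $D\ge1$. Integrating along the segment,

$$|\Delta-\Delta_0|\le\tfrac{15}2\left\langle s|\delta|+\tfrac12|\delta|^2\right\rangle\le\frac{Ms}2+\frac{M^2}{60}. \tag{22}$$

*Third,* in $(f,GRGf)=(J\mathcal Pf,R\,\mathcal Pf)$ we may subtract from $\mathcal P$ the amplitude

$$\mathcal N=\frac{x+\nu-s^2+2is\not{k}}{A^2+M^2x/4},$$

because $K_1$ annihilates $\mathcal Nf$. The difference has three parts.

The tensor part of $\mathcal P(s+\delta)$ contributes to $\langle|B(\mathcal P-\mathcal N)|^2\rangle$ at most

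$$\frac{\lambda M^2x^2}{4(D-1/3)^4}\le\frac14\left(\frac{17}{15}\right)^2\frac{\lambda M^2}{D^2}\le0.322\,\frac{\lambda M^2}{D^2}.$$

For the scalar and vector parts of $\mathcal P(s+\delta)-\mathcal P(s)$, note that $x/|d|^2\le0.54$. Hence $|\mathcal P|\le|d|^{-1}(1+x/|d|^2)^{1/2}\le1.862/D$. The derivative of $\mathcal P$ along the segment has norm at most $2|\delta|\,\|S_\pm\|\,|\mathcal P|$. By Eqs. (16) and (17), $\sqrt x$ times the angular root mean square of this part is at most $0.31M/D$.

For the scalar and vector parts of $\mathcal P(s)-\mathcal N$, use $\langle(k_4^2-x/4)^2\rangle=x^2/16$, $x/A^2\le0.41$ and $xD/A^2\le17/15$. The same quantity is then at most

$$\sqrt{x(A^2+M^2x)}\ \frac{M^2x}{4A^4}\le0.142\,\frac MD.$$

Since $0.322+\frac23(0.31+0.142)^2<0.46$, we obtain

$$|(f,GRGf)|\le\frac{0.46}{1-0.31}\,M^2\,\overline\lambda=\tfrac23M^2\,\overline\lambda\le0.2M^2. \tag{23}$$

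We now collect Eqs. (21)–(23) and use $\overline s^{\,2}\le\overline{s^2}\le X^2/4$:

$$-\tfrac12MX-0.44M^2-\tfrac58M^2X^2\ \le\ \mathcal R\ \le\ \tfrac12MX+\tfrac12M^2. \tag{24}$$

Keeping instead the decay $|\delta|\le CM/\sqrt D$ in Eq. (16), we get

$$|\mathcal R|\le C\left[MX\,\big(\overline{1/D}\big)^{1/2}+M^2\,\overline{1/D}+M^2\,\overline\lambda\right]. \tag{25}$$

Here and below $C$ denotes absolute constants.

For a light solution, Eq. (20) vanishes. Equation (24) then gives $(X-\frac32M)(X+M)\le0$, so $\mu\le X\le\frac32M$.

Conversely, suppose that $\mu\le0.3$. At $M=0$ the form (20) is positive. At $M=2\mu$, its value on the minimizer of Eq. (8) is at most $\mu^2(2.5\mu^2-0.24)<0$. Its lowest eigenvalue is continuous in $M$, so it vanishes in between.

Writing $M_H$ for the lowest mass, we have proved under assumption (7) that

$$\boxed{\begin{gathered}\text{every light solution has } M\ge\tfrac23\mu;\\ \text{if }\mu\le0.3\,m,\text{ a light solution exists and }\ \tfrac23\mu\le M_H\le2\mu.\end{gathered}} \tag{26}$$

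## III. Scalar masses in walking TC

To use Eq. (26) we need lower bounds on $\mu$. Suppose that a Lipschitz function $\varrho\ge0$ vanishes near the origin and satisfies, almost everywhere,

$$\frac{D^2}x\left(\varrho'-\frac{2aw}x\varrho\right)+\frac{a\varrho^2D^2}{x^3}\le2s^2-\frac{\mu_0^2}2. \tag{27}$$

Then $\mu\ge\mu_0$. Indeed, put $F=f/s$ and use $2\varrho|FF'|\le a\varrho^2|F|^2/x^2+x^2|F'|^2/a$. This gives

$$0\le\int(\varrho s^2|F|^2)'dx\le\tfrac12\left(X^2[f]-\mu_0^2\right).$$

We shall also use the Taylor bound

$$\frac{2t-1}{\sqrt t}\le1-\tfrac32(1-t)-\tfrac58(1-t)^2,\qquad0<t\le1. \tag{28}$$

Consider a pure gauge theory, $g_4=0$. The function $\omega=\lambda w$ equals 1 at the cutoff by Eq. (5), and it obeys

$$x\omega'=\lambda v-\frac a\lambda\,\omega(1-\omega).$$

Once $\lambda\le1/4$, the right side is negative at $\omega=1/2$. If $\lambda\le1/4$ and $\omega\le1/2$ held at the same point, $\omega$ could never reach 1. At every point, therefore, either $a\ge\lambda>1/4$ or $aq\ge\omega>1/2$. With Eq. (14),

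$$aq\ge\frac3{14}\quad(x>0),\qquad aq\le\frac{0.4}s\quad(x\ge1). \tag{29}$$

The first inequality forces the self-energy to fall at a definite rate, whatever the running.

Put $t=4s^2/3$, $\varrho=1.08\max(1-t,0)$ and $\mu_0=0.9$. Condition (27) is trivial where $t>1$. Where $t<1$, Eq. (10) gives $x>1$, and Eq. (12) gives

$$\frac x{10}\ge1.15-1.25s\ge\tfrac34(1-t).$$

The quadratic term in Eq. (27) is thus at most

$$0.3\,(1.08)^2\,\tfrac2{15}\,(1-t)\left(1+\tfrac34t\right)^2\le0.05.$$

It remains to check that $2.16\,aq\,(2t-1)\le1.5t-0.455$. For $t\le1/2$ the left side is at most $0.46(2t-1)$ by Eq. (29). For $t\ge1/2$ it is at most $(2t-1)/\sqrt t\le1.5t-0.5$. Both bounds suffice.

Hence $\mu\ge0.9\,m$, and Eq. (26) gives

$$\boxed{g_4=0:\quad\text{the BSE has no }0^{++}\text{ solution with }0\le M<0.6\,m.} \tag{30}$$

This includes every constant coupling $1/4<\lambda\le0.3$. It is therefore uniform in the Miransky limit $\lambda\to1/4$, $m/\Lambda\to0$ [19].

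It also includes the walking coupling of Ref. [13], frozen in the infrared:

$$\lambda=\frac{\lambda_*}{1+\zeta},\qquad\zeta=\left(\frac{x+x_0}{\Lambda_{TC}^2}\right)^{\eta},\qquad x_0\ge m^2,\quad0<\eta\le1,\quad\lambda_*\le0.29.$$

On $\Omega$ we have $\cos\arg\zeta\ge\sqrt{7/8}$, so $|a|\le\lambda_*(1+2|\zeta|)/|1+\zeta|^2\le1.01\lambda_*$, as Eq. (7) requires.

The proof makes no reference to a decay constant. Within the ladder BSE, it therefore also excludes the very light decoupled dilaton left open in Ref. [13].

## IV. Higgs mass with a hard self-energy

We now turn to Eq. (1). We take $\lambda_0=\beta\gamma\le1/4$ and $\gamma>1/2$. The numerical results of Ref. [4] correspond to $\lambda_0=1/4$. The one-loop coupling needs an infrared regularization, and we choose

$$a=\frac{\lambda_0}\ell,\qquad\ell=1+\beta H(x),\qquad\lambda(x)=\int_1^\infty a(\tau x)\frac{d\tau}{\tau^2}. \tag{31}$$

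Here $H=\int_0^1\ln(1+\tau x)\,d\tau=\ln x-1+O(x^{-1}\ln x)$. At large momenta we therefore recover the coupling of Ref. [4]:

$$\lambda=\frac{\lambda_0}{1+\beta\ln x}\left[1+O(\ln^{-2}x)\right].$$

On $\Omega$ we have ${\rm Re}\,H\ge\ln(7/8)$. Since $\beta<1/2$, assumption (7) holds.

We integrate Eq. (9) outward from $s(0)=1$. Because $a\le1/4$, we have $xw'<(1-w/2)^2$. Hence $w<2$ and $s>0$ for all $x$. For any cutoff, this function solves Eq. (5) with $g_4=1/w(\Lambda^2)-\lambda(\Lambda^2)>0$. This is the known way of sustaining the hard solution without a bare mass [8,18]. Equation (36) below confirms its asymptotic form.

Two further estimates hold for $x\ge1$:

$$q\le2,\qquad xs^2\ge1.28\ln x. \tag{32}$$

At $x=1$, Eq. (10) gives $s^2>0.8$ and $w<0.4$, so $q<2$. For $x\ge1$ we have $1/2\le v<1$, and Eq. (13) is then negative at $q=2$. This proves the first estimate.

For the second, put $Z=\sqrt x\,s$ and $Z_1=Z(2-w)/4$. Equation (9) gives

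$$xZ'\ge Z_1,\qquad xZ_1'=\frac Z4\left[1-v+w\left(\tfrac12-2a\right)\right]\ge0.$$

Thus $Z^2\ge0.8(1+0.4\ln x)^2\ge1.28\ln x$.

Now put

$$t=\frac{s^2}{0.8},\qquad Y=\frac{\max(1-t,0)}a,\qquad\varrho=\frac Y3,\qquad\epsilon=1-\frac1{2\gamma},\qquad\mu_0^2=\frac98\epsilon.$$

Only the region $t<1$ needs checking in Eq. (27), and it lies in $x>1$. There, by Eq. (12),

$$Y'=\frac{2tw}x+\frac{(1-t)h}\gamma\le2h\left[1+\frac{1.05s-s^2}{0.8}\right]\le\frac{2.7}{2+x}. \tag{33}$$

It follows that $Y\le2.7\,x\ln x/(x+2)$. Since $D\le x+0.8$, we get $YD^2/x^2\le3\ln x$. By Eq. (32), the quadratic term in Eq. (27) is then at most $0.21\,t(1-t)$.

Using $h\le w/x$ in the expression for $Y'$, we see that Eq. (27) follows from

$$\tfrac23q\,[t-\epsilon(1-t)]+0.21\,t(1-t)\le1.6\,t-\tfrac9{16}\epsilon. \tag{34}$$

At fixed $q$ and $t$ this is linear in $\epsilon$, so it suffices to check the endpoints.

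- For $\epsilon=0$, use $q\le2$ and $\frac43+0.21<1.6$.
- For $\epsilon=1$ and $t\le1/2$, use $q\ge6/7$. The left side is at most $1.36\,t-\frac47$, and $\frac47>\frac9{16}$.
- For $\epsilon=1$ and $t\ge1/2$, use $q\le3/(2\sqrt t)$ and Eq. (28). What remains is $0.31(1-t)-0.835(1-t)^2\le0.0375$, whose left side never exceeds $0.029$.

Hence $\mu^2\ge\frac98\epsilon\,m^2$. By Eq. (26), for every cutoff and every $\lambda_0\le1/4$,

$$\boxed{\text{the BSE has no }0^{++}\text{ solution with }\ 0\le M^2<\frac{2\gamma-1}{4\gamma}\,m^2.} \tag{35}$$

The right side of Eq. (2) is smaller than $4\lambda_0$ times this bound. It therefore lies in the excluded region for all these theories, and by an arbitrarily large factor at weak coupling. Defining $m$ by $\Sigma(m^2)=m$, as in Ref. [4], would lower it further. The source of the discrepancy is that Eq. (6) already fixes $M$, while the normalization condition fixes only the scale of $\Gamma$. Table I gives some examples.

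| Group | Representation | $n_F$ | $\gamma$ | Eq. (2) | Lower bound (35) | Estimate (3) |
|---|---|---|---|---|---|---|
| $SU(2)$ | fundamental | 8 | 9/8 | 0.494 | 0.527 | 1.20 |
| $SU(3)$ | fundamental | 12 | 4/3 | 0.520 | 0.559 | 1.24 |
| $SU(3)$ | sextet | 2 | 30/13 | 0.572 | 0.625 | 1.33 |
| $SU(N)$ | adjoint | 2 | 3 | 0.587 | 0.645 | 1.35 |

*Table I. The three expressions for $M_H/m$ at $\lambda_0=1/4$, for models of Ref. [4] with $n_F$ Dirac flavors.*

The bound (35) vanishes at Lane's value $\gamma=1/2$. We now show that the true mass vanishes there at the same rate. Let $\gamma\le1$ and $W=w-xh\ge0$. Equation (9) gives

$$\big[\ln(s\,\ell^\gamma)\big]'=-\frac{aW}x,\qquad\frac Wx=-W'+\left(\frac1D-\frac1{1+x}\right)+\frac{aw^2}x.$$

Multiply the second equation by $a$ and integrate from the origin. The first term contributes a non-positive amount, since $a'\le0$. The second has a bounded integral by Eq. (11). For the third, $w<2$ and Eq. (10) imply $w^2/x\le Ch$, and $\int_0^\infty a^2h\,dx=\lambda_0\gamma$. Therefore

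$$C^{-1}\ell^{-\gamma}\le s\le\ell^{-\gamma}. \tag{36}$$

The same holds for $\gamma>1$, with a constant that depends on $\gamma$.

Take $f\propto s$ in Eq. (8). We have $x/D^2\le3h$ everywhere, $x/D^2\ge4h/5$ for $x\ge1$, and $h\,dx=d\ell/\beta$. For sufficiently large $\Lambda$ this gives

$$\mu^2\le4\,\frac{\int xs^4D^{-2}dx}{\int xs^2D^{-2}dx}\le C\,\frac{2\gamma-1}{4\gamma-1}.$$

At leading logarithm the middle expression is Eq. (3). By Eq. (26), a light solution with $M_H\le2\mu$ exists once $\gamma$ is close to $1/2$.

Both this solution and the minimizer of Eq. (8) have $X\le3\mu$, so $\overline{s^2}\to0$ for both as $\gamma\to1/2$. By Eq. (36), $s$ is bounded below on each finite interval, uniformly in the parameters. The weight $x|f|^2/D^2$ must therefore leave every finite interval. Since $\lambda\le\min(1/4,1/H)$, both $\overline{1/D}$ and $\overline\lambda$ tend to zero.

Equation (25) now gives $\mathcal R=o(\mu^2)$ for $M\le2\mu$. Applied to the solution, Eq. (20) yields $M_H^2\ge\mu^2(1-o(1))$. Applied to the minimizer, it shows that the lowest eigenvalue has changed sign by $M^2=\mu^2(1+o(1))$. Thus, when $\Lambda\to\infty$ and then $\gamma\to1/2$,

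$$\boxed{\frac{2\gamma-1}{4\gamma}\le\frac{M_H^2}{m^2}\le C(2\gamma-1),\qquad\frac{M_H}\mu\to1,} \tag{37}$$

with constants independent of $\lambda_0\le1/4$. In this limit Eq. (8) gives the exact pole mass of the full ladder BSE, even when the infrared coupling is critical.

## V. Conclusions

We have reduced the existence of a light scalar in the improved ladder BSE to the variational problem (8), without dropping any amplitude or linearizing the gap equation. For couplings satisfying Eq. (7), walking alone never brings the scalar below $0.6\,m$. For the hard self-energy with the coupling (31), the masses obtained from the normalization condition are excluded. Among these theories the scalar becomes parametrically light precisely when $\gamma$ approaches $1/2$, and its squared mass then vanishes linearly in $2\gamma-1$.

The numerical constants are not optimal. Equation (3) and Ref. [11] suggest masses at least twice our lower bounds, and we have proved that the state exists only when $\mu\le0.3\,m$. The results concern real masses and the kernel (4), which contains no annihilation diagrams, meson loops or mixing with technigluon states. They do not rule out a light flavor-singlet scalar in the full gauge theory. They show that at the conformal edge such a state would need dynamics absent from this kernel.
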